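\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\vol{{\rm vol}}

\begin{document}

\title[The topology of Calabi--Yau threefolds]{A short proof of Wilson's theorem on the topology of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a Calabi--Yau threefold with $b_2(X)=3$ whose cup-product cubic is smooth with irreducible Hessian, and which contains no rigid non-movable surface $E$ with $E^3>0$. Wilson proved that the real cubic curve then has two components, that the K\"ahler cone lies in the positive cone on the bounded one, and that $c_2(X)$ is non-negative on that cone. We give a short proof which uses no geometry of plane cubics. Its two main steps each maximize the cubic form on a compact set and apply the Hodge index theorem. The argument needs no hypothesis on the Hessian and works for every $b_2(X)\ge 3$, so it also answers a question which Wilson left open.
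\end{abstract}

\maketitle

\section*{Introduction}

Which cubic forms occur as the cup product $F(D)=D^3$ on the second cohomology of a Calabi--Yau threefold $X$? By Wall's classification \cite{Wall}, the topology of simply connected spin 6-manifolds imposes nothing but congruences on $F$. A much stronger restriction was found by Wilson \cite{Wil}. It involves the \emph{rigid non-movable} surfaces of \cite[Definition 2.1]{WilBd}: these are the irreducible surfaces on $X$ which have no mobile multiple, and whose class is represented by a surface on every small deformation of $X$. Suppose that none of them has positive cube, that $b_2(X)=3$, and that the curve $F=0$ is smooth with irreducible Hessian. Theorem 0.2 of \cite{Wil} says that the real curve has two components, that the K\"ahler cone lies in the positive cone on the bounded component, and that $c_2(X)$ is non-negative on this positive cone. The proof is specific to plane cubics, and the following problem is raised in the same paper.

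\vspace{2mm}
\noindent{\bf Question} (Wilson). Do the statements about the real cubic and the K\"ahler cone remain true when $b_2(X)>3$?

\begin{rem}
Some condition on surfaces is necessary, as the examples in \cite[Remark 0.1]{Wil} show. For instance, the blow-up of a quintic threefold in two ordinary triple points contains two cubic surfaces with $E^3=3$. Its cubic form is $5x^3+3y^3+3z^3$, whose real curve is connected.
\end{rem}

As in \cite{WilBd, Wil}, Calabi--Yau threefolds are smooth, projective and simply connected. A component of a real cubic hypersurface is called \emph{bounded} if it is a sphere bounding an open ball in some affine chart. The cone over this ball has two halves, and the \emph{positive cone} on the component is the half where $F>0$. We prove the following result. It contains Wilson's theorem and answers the question affirmatively.

\begin{thm}\label{main}
Let $X$ be a Calabi--Yau threefold with $b_2(X)\ge 3$ which contains no rigid non-movable surface $E$ with $E^3>0$. Suppose that the projective hypersurface $F=0$ has no real singular point. Then its real locus has exactly two components. One of them is bounded, and the positive cone $\Omega$ on it contains the K\"ahler cone. Every class in $\Omega$ is big, and $c_2(X)$ is non-negative on the closure of $\Omega$.
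\end{thm}

Consequently Wilson's construction of 6-manifolds with no Calabi--Yau structure extends to every $b_2\ge 3$ (Remark \ref{wall}).

The Calabi--Yau condition enters only in the last section, and the substance of the proof is a statement about arbitrary threefolds. Following G\aa rding \cite{Gar}, we call $F$ \emph{hyperbolic} with respect to a class $A$ with $A^3>0$ if, for every real class $D$, the polynomial $s\mapsto (D+sA)^3$ has only real roots.

\begin{thm}\label{general}
Let $A$ be an ample class on a smooth complex projective threefold. Suppose that no irreducible surface $E$ has both $A\cdot E^2<0$ and $E^3>0$. Then the cubic form $F$ on the real N\'eron--Severi space is hyperbolic with respect to $A$. Moreover $\vol(B)\ge B^3$ for all $B$ in the connected component of $\{F>0\}$ containing $A$.
\end{thm}

The proof in \cite{Wil} puts $F$ in Hesse normal form and studies polar conics through the Steinerian involution on the Hessian, in four ranges of the Hesse parameter. It combines this with divisorial Zariski decomposition. Here that analysis is replaced by Propositions \ref{reflect} and \ref{project}, and no result of \cite{Wil} is used.

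Several ingredients come from elsewhere. The idea of producing big classes from Riemann--Roch, a bound on $h^2$ and the continuity of volume is used in \cite[Section 4]{WilBd}. The form in which we need it, Lemma \ref{big}, is essentially a lemma of Li \cite[Lemma 2.2]{Li}, stated there for rational classes on threefolds with trivial canonical bundle. We include a direct proof, which bounds $h^2$ by adding one component of a divisor at a time, in the manner of Ramanujam \cite{Ram}. The projection in Lemma \ref{split} is the basic step of Zariski decomposition on a surface, and the extremal choice in Proposition \ref{project} is in the spirit of Bauer's construction of that decomposition \cite{Bau}. The facts about individual surfaces on a Calabi--Yau threefold needed in Section 4 are quoted from \cite{WilBd, WilGW}. We do not discuss the application to boundedness made in \cite{Wil}; more general boundedness results are announced in \cite{Li, Li2}.

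\section{The Lorentz cone of an ample class}

In Sections 1--3, $X$ is any smooth complex projective threefold and $A$ is a fixed ample class. A \emph{class} is an element of the real N\'eron--Severi space, whose dimension $\rho$ we may assume to be at least two. A \emph{surface} is a prime divisor on $X$.

The arguments of \cite{Wil} take place in the positive index cone, which is bounded by pieces of the cubic and of its Hessian. We use a quadric cone instead.

\begin{defn}
The \emph{Lorentz cone} of $A$ is
$$\Lambda=\{D \ :\ A^2\cdot D\ge 0,\ \ A\cdot D^2\ge 0\}.$$
\end{defn}

The proof has three steps.

\smallskip
(1) A class $D\in\Lambda$ with $D^3>0$ is big and lies in the interior of $\Lambda$, unless $A\cdot D\cdot E<0$ for some surface $E$.

(2) If $F$ is positive somewhere on $\partial\Lambda$, we maximize it on a slice of $\partial\Lambda$ and reflect the maximum point in the surface $E$ given by (1). Comparing the two values of $F$ shows that $E^3>0$.

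(3) If $F\le 0$ on $\partial \Lambda$, then $F$ is hyperbolic. In this case projecting orthogonally to a surface as in (1) increases the cube, and it follows that every class in $\Lambda$ of positive cube is big.

\smallskip
We use three standard facts.

\smallskip
(a) By the Hodge index theorem, the form $(D,D')\mapsto A\cdot D\cdot D'$ has signature $(1,\rho-1)$. Hence $\Lambda$ is a closed convex cone whose boundary is cut out in $\Lambda$ by $A\cdot D^2=0$. The degree $A^2\cdot D$ is positive on $\Lambda\setminus\{0\}$, and its sublevel sets in $\Lambda$ are compact. Also $A\cdot D\cdot D'\ge0$ for all $D,D'\in\Lambda$. In particular, if $A\cdot D'^2\ge 0$ and $A\cdot D\cdot D'>0$ for some $D\in\Lambda$, then $D'\in\Lambda$.

(b) If $E$ is a surface and $Z$ is a class with $A\cdot Z\cdot E=0$, then $Z^2\cdot E\le 0$. This is the Hodge index theorem on a resolution of $E$, where the pullback of $A$ has square $A^2\cdot E>0$.

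(c) The volume, given on integral classes by $\vol(D)=\limsup 6h^0(X,mD)/m^3$, extends to a continuous function of real classes, homogeneous of degree three. It is positive exactly on the big classes, and does not decrease when a pseudo-effective class is added. A big class is the sum of $\varepsilon A$, for some $\varepsilon>0$, and a non-negative real combination of surfaces. See \cite[Section 2.2]{Laz}.

\begin{lem}\label{big}
Suppose that $D\in\Lambda$ has $D^3>0$, and that $A\cdot D\cdot E\ge 0$ for every surface $E$. Then $\vol(D)\ge D^3$ and $A\cdot D^2>0$.
\end{lem}

\begin{proof}
First let $G$ be an effective integral divisor with $A\cdot G\cdot E>0$ for every surface $E$. Choose a chain $0=G_0<G_1<\dots<G_r=G$ in which each $E_i=G_i-G_{i-1}$ is a surface. Put $L_m=K_X-mG$ and consider the sequences
$$0\to\O_X(L_m-G_i)\to\O_X(L_m-G_{i-1})\to\O_{E_i}(L_m-G_{i-1})\to 0 .$$
For $m\gg0$ and every $i$, the last term is a line bundle of negative $A$-degree on an integral surface, so it has no non-zero sections. The first map is then injective on $H^1$, and therefore $h^1(L_{m+1})\le h^1(L_m)$. By Serre duality $h^2(mG)=h^1(L_m)$ is bounded. Since $h^0(mG)\ge\chi(mG)-h^2(mG)$, Riemann--Roch gives $\vol(G)\ge G^3$.

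Now put $D_s=D+sA$ for $s\ge 0$. As $D\in\Lambda$, we have $D_s^3\ge D^3$. Suppose that $D_s$ is big, and let $A'$ be an ample real class for which $D_s+A'$ is rational. Some multiple of $D_s+A'$ is then represented by a divisor $G$ as above. Letting $A'\to 0$, we get $\vol(D_s)\ge D_s^3\ge D^3$. So the continuous function $s\mapsto\vol(D_s)$ takes no value in the interval $(0,D^3)$. It is positive for $s\gg0$, and hence $\vol(D)\ge D^3$.

Finally, writing the big class $D$ as in (c) gives $A\cdot D^2\ge\varepsilon A^2\cdot D>0$.
\end{proof}

When the hypothesis on surfaces fails, we work in the plane spanned by $D$ and an offending surface.

\begin{lem}\label{split}
Suppose that $D\in\Lambda$ and that $E$ is a surface with $A\cdot D\cdot E<0$. Then $A\cdot E^2<0$, and we can write $D=Z+tN$, where $N$ is a positive multiple of $E$ and
$$0<t\le 1,\qquad Z\pm N\in\partial\Lambda,\qquad Z^2\cdot N\le 0.$$
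If $D\in\partial\Lambda$, then $t=1$.
\end{lem}

\begin{proof}
By (a) we have $E\notin\Lambda$. As $A^2\cdot E>0$, this means that $A\cdot E^2<0$. Set
$$u=\frac{A\cdot D\cdot E}{A\cdot E^2}>0,\qquad Z=D-uE .$$
Then $A\cdot Z\cdot E=0$, so $Z^2\cdot E\le0$ by (b). Moreover
$$A\cdot D\cdot Z=A\cdot Z^2=A\cdot D^2-u^2A\cdot E^2>0,$$
so $Z\in\Lambda$ by (a). Let $N$ be the positive multiple of $E$ with $A\cdot N^2=-A\cdot Z^2$, and define $t>0$ by $uE=tN$. We have $A\cdot(Z\pm N)^2=0$ and $A\cdot Z\cdot(Z\pm N)>0$, whence $Z\pm N\in\partial\Lambda$. The assertions about $t$ follow from $A\cdot D^2=(1-t^2)\,A\cdot Z^2$.
\end{proof}

\section{The case when the cubic is positive somewhere on the boundary}

This is the case which the hypothesis on surfaces has to exclude.

\begin{prop}\label{reflect}
If $F$ is positive at some point of $\partial\Lambda$, then $X$ contains a surface $E$ with $A\cdot E^2<0$ and $E^3>0$.
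\end{prop}

\begin{proof}
Choose $D$ maximizing $F$ on the compact set of classes in $\partial\Lambda$ with $A^2\cdot D=1$. Then $D^3>0$ and $A\cdot D^2=0$, so by Lemma \ref{big} some surface $E$ has $A\cdot D\cdot E<0$. Lemma \ref{split} shows that $A\cdot E^2<0$, and that $D=Z+N$ with the reflected class $D'=Z-N$ again in $\partial\Lambda$. The degree $\lambda=A^2\cdot D'=1-2A^2\cdot N$ satisfies $0\le\lambda<1$. By the choice of $D$ we have $D'^3\le\lambda^3D^3<D^3$. Therefore
$$0<(Z+N)^3-(Z-N)^3=6\,Z^2\cdot N+2N^3\le 2N^3 ,$$
and so $E^3>0$.
\end{proof}

\begin{rem}
The inequality $F\le0$ on $\partial\Lambda$ is formally the limiting case, for a line bundle, of the inequality conjectured by Bayer, Macr\`\i\ and Toda \cite{BMT}. Martinez and Schmidt \cite[Lemma 3.1]{MS} showed that an effective divisor whose cube is large enough violates that conjecture. Proposition \ref{reflect} runs in the opposite direction, from a numerical violation to a surface of positive cube. We make no use of this connection.
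\end{rem}

\section{The case when the cubic is non-positive on the boundary}

Throughout this section we assume that $F\le 0$ on $\partial\Lambda$, and we set
$$\Omega=\{D\in\Lambda\ :\ D^3>0\}.$$
This set is closed in $\{F>0\}$, and it is open because it misses $\partial\Lambda$. It contains the segment joining any of its points to $A$. Hence $\Omega$ is the connected component of $\{F>0\}$ containing $A$, and so it contains the ample cone.

\begin{prop}\label{project}
Every $B\in\Omega$ has $\vol(B)\ge B^3$, and in particular is big.
\end{prop}

\begin{proof}
The classes $D\in\Lambda$ with $B-D$ pseudo-effective form a closed set containing $B$. It is compact, since $A^2\cdot D\le A^2\cdot B$ on it. Choose $D$ maximizing $F$ on this set, so that $D^3\ge B^3>0$.

Suppose that $A\cdot D\cdot E<0$ for some surface $E$, and write $D=Z+tN$ as in Lemma \ref{split}. Expanding both sides verifies the identity
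\begin{align*}
(Z+tN)^3={}&(1-t^2)\,Z^3+3t(1-t^2)\,Z^2\cdot N\\
&+\tfrac12t^2(1+t)\,(Z+N)^3+\tfrac12t^2(1-t)\,(Z-N)^3 .
\end{align*}
The last three terms are non-positive. Thus $0<D^3\le(1-t^2)Z^3$, which forces $Z^3>D^3$. But $Z\in\Lambda$ and $B-Z=(B-D)+tN$ is pseudo-effective, contradicting the choice of $D$.

So Lemma \ref{big} applies to $D$, and $\vol(B)\ge\vol(D)\ge D^3\ge B^3$.
\end{proof}

The shape of the real cubic can now be read off from the lines through $A$.

\begin{prop}\label{shape}
The cubic $F$ is hyperbolic with respect to $A$. If $\rho\ge3$ and the hypersurface $F=0$ has no real singular point, then its real locus has exactly two components, one of them is bounded, and $\Omega$ is the positive cone on it.
\end{prop}

\begin{proof}
By (a), the set $S=\{V : A^2\cdot V=0,\ A\cdot V^2=-A^3\}$ is a sphere of dimension $\rho-2$, and every class is a linear combination of $A$ and some $V\in S$. For $V\in S$ we have
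\begin{equation}\label{line}
(V+sA)^3=(s^3-3s)A^3+V^3 .
\end{equation}
Since $A\pm V\in\partial\Lambda$, this polynomial is non-positive at $s=1$ and non-negative at $s=-1$. It therefore has three real roots $s_1(V)\le-1\le s_2(V)\le1\le s_3(V)$, and $F$ is hyperbolic. As $V+sA\in\Lambda$ exactly when $s\ge1$, we see that $V+sA\in\Omega$ exactly when $s>s_3(V)$.

A repeated root of (\ref{line}) can only be $\pm1$. It gives a non-zero $D\in\partial\Lambda$ with $D^3=0$, which is then a maximum point of $F$ on $\partial\Lambda$. By Lagrange multipliers, $D^2=\kappa\,A\cdot D$ as linear forms, for some real $\kappa$. Evaluating at $A$ gives $0=\kappa\,A^2\cdot D$. So $\kappa=0$, and $D$ is a singular point of the cubic.

If there is no real singular point, the $s_i$ are thus everywhere distinct continuous functions on $S$, with $s_i(-V)=-s_{4-i}(V)$. Every point of real projective space other than $[A]$ has the form $[V+sA]$, with $(V,s)\in S\times\R$ unique up to sign. So the real locus is the disjoint union of the compact sets
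$$\{[V+s_3(V)A]\}\cong S\qquad\hbox{and}\qquad\{[V+s_2(V)A]\}\cong S/\{\pm1\},$$
both of which are connected when $\rho\ge3$. In the affine chart $A^2\cdot D=A^3$, the first bounds the ball $\{A+rV : V\in S,\ 0\le r<1/s_3(V)\}$, and this ball is the slice of $\Omega$.
\end{proof}

Propositions \ref{reflect}, \ref{project} and \ref{shape} together prove Theorem \ref{general}.

\section{Calabi--Yau threefolds and the second Chern class}

Now let $X$ be a Calabi--Yau threefold. Its real N\'eron--Severi space is $H^2(X,\R)$, and its K\"ahler cone is the ample cone. We quote the following published facts about a surface $E$ on $X$.

\smallskip
(i) If some multiple of $E$ is mobile, then $c_2(X)\cdot E\ge0$ \cite[Remark 1.2]{WilBd}.

(ii) If $E$ is rigid non-movable and $c_2(X)\cdot E<0$, then $E^3>0$ \cite[Proposition 2.2(i)]{WilBd}.

(iii) Suppose that $E$ has no mobile multiple and is not rigid. Then a sequence of flops directed by $E$ takes it to the exceptional surface $E'$ of a primitive contraction of a Calabi--Yau threefold $X'$, and $E'$ is a conic bundle over its image, a smooth curve of genus $g\ge1$ \cite[Section 2]{WilBd}. By formula (1) of \cite{WilBd}, $E^3\le E'^3$ and $c_2(X)\cdot E\ge c_2(X')\cdot E'$.

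(iv) In the situation of (iii), either $g=1$ and every fibre is a pair of distinct lines, or the general fibre becomes irreducible after deforming $E'\subset X'$. In the second case $E'^3\le 8(1-g)$ \cite[Lemma 3.2 and the discussion opening Section 3]{WilGW}.

\smallskip
Surfaces as in (iii) do not occur when $X$ is general in moduli. We treat them so that the theorem is proved on $X$ itself.

\begin{lem}\label{cy}
Suppose that $X$ contains no rigid non-movable surface of positive cube, and let $A$ be ample. Then every surface $E$ satisfies $c_2(X)\cdot E\ge0$, and either $A\cdot E^2\ge0$ or $E^3\le0$.
\end{lem}

\begin{proof}
If $mE$ is mobile, then some member of $|mE|$ does not contain $E$, so $A\cdot E^2\ge 0$, and (i) applies. If $E$ is rigid non-movable, then $E^3\le0$ by hypothesis, and (ii) applies.

Otherwise we are in case (iii), and we claim that $E'^3\le 8(1-g)$. Only the first case of (iv) needs checking. There $E'$ has normal crossings along an elliptic curve $\Gamma$. Its normalization $Y$ is a $\P^1$-bundle over an elliptic curve, on which $\Gamma$ pulls back to a section $\sigma$. By adjunction $E'^3=(K_Y+\sigma)^2=-\sigma^2$. The two branches of $E'$ split the pullback of $N_{\Gamma/X'}$ to the double cover $\sigma$ into two line bundles of degree $\sigma^2$. Hence $\sigma^2=\deg N_{\Gamma/X'}=0$, proving the claim.

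Since $E'$ is a conic bundle, Riemann--Roch on $X'$ gives
$$1-g=\chi(\O_{E'})=\tfrac16E'^3+\tfrac1{12}\,c_2(X')\cdot E' .$$
Thus $E^3\le E'^3\le0$ and $c_2(X)\cdot E\ge c_2(X')\cdot E'\ge4(g-1)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an ample class $A$. By Lemma \ref{cy} and Proposition \ref{reflect}, we have $F\le0$ on $\partial\Lambda$, so Section 3 applies. By Proposition \ref{shape} the real cubic has two components, and the positive cone on the bounded one is $\Omega$, which contains the K\"ahler cone. By Proposition \ref{project} each class in $\Omega$ is big, and hence is a non-negative combination of surfaces. Lemma \ref{cy} now shows that $c_2(X)\ge0$ on $\Omega$, and therefore on its closure.
\end{proof}

\begin{rem}\label{wall}
A rigid non-movable surface has $E^3\le9$ \cite[Section 2]{WilBd}. So, by Lemma \ref{cy} and Theorem \ref{general}, the cubic form of any Calabi--Yau threefold is either hyperbolic or takes one of the values $1,\dots,9$ on $H^2(X,\Z)$. For example, let $\rho\ge3$ and $n\ge10$. The form $n(x_1^3+\dots+x_\rho^3)$ takes none of these values, and its real locus is smooth and connected, so by Theorem \ref{main} it belongs to no Calabi--Yau threefold. Together with $p_1=4n(x_1+\dots+x_\rho)$ it nevertheless satisfies the congruences of \cite[Theorem 5]{Wall}. It is thus the cubic form of simply connected spin 6-manifolds with any even third Betti number.
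\end{rem}

\begin{thebibliography}{WilGW}

\bibitem[Bau]{Bau} T. Bauer, \emph{A simple proof for the existence of Zariski decompositions on surfaces}, J. Algebraic Geom. {\bf 18} (2009), 789--793.

\bibitem[BMT]{BMT} A. Bayer, E. Macr\`\i\ and Y. Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. {\bf 23} (2014), 117--163.

\bibitem[Gar]{Gar} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf 8} (1959), 957--965.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem[Li1]{Li} M.-L. Li, \emph{Boundedness of Calabi--Yau threefolds I: Reducible cup cubic cases}, arXiv:2612.42527.

\bibitem[Li2]{Li2} M.-L. Li, \emph{Boundedness of Calabi--Yau threefolds II: Geometrically irreducible cup cubics}, arXiv:2612.44207.

\bibitem[MS]{MS} C. Martinez and B. Schmidt, \emph{Bridgeland stability on blow ups and counterexamples}, with an appendix by O. Das, arXiv:1708.08567.

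\bibitem[Ram]{Ram} C.P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. {\bf 36} (1972), 41--51.

\bibitem[Wall]{Wall} C.T.C. Wall, \emph{Classification problems in differential topology V: On certain 6-manifolds}, Invent. Math. {\bf 1} (1966), 355--374.

\bibitem[Wil1]{WilGW} P.M.H. Wilson, \emph{Flops, Type III contractions and Gromov--Witten invariants on Calabi--Yau threefolds}, in: New trends in algebraic geometry, Cambridge Univ. Press, 1999, 465--484; arXiv:alg-geom/9707008.

\bibitem[Wil2]{WilBd} P.M.H. Wilson, \emph{Boundedness questions for Calabi--Yau threefolds}, J. Algebraic Geom. {\bf 30} (2021), 631--684; arXiv:1706.01268.

\bibitem[Wil3]{Wil} P.M.H. Wilson, \emph{The topology of Calabi--Yau threefolds with Picard number three}, arXiv:2202.05202, version of 15 May 2023.

\end{thebibliography}

\end{document}
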